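# Lieb's monotonicity conjecture for concave screening

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** If like charges are rearranged so that no two come closer, their Coulomb energy does not increase. Lieb conjectured in 1981 that the same holds in Thomas–Fermi theory, where screening is nonlinear and the energy is not a sum over pairs. We prove the inequality for every such rearrangement of any number of charges in $\mathbb R^3$, when the system is neutral and the screening density is a concave function of the potential. This covers Thomas–Fermi theory with kinetic exponent $p\ge2$, repulsive impurities in the ordinary Thomas–Fermi electron gas, the nonlinear Debye–Hückel model and the ion-sphere model. It does not cover attractive nuclei with $p=5/3$.

## 1 Introduction

A configuration $P=(P_1,\dots,P_n)$ is an *expansion* of $Q=(Q_1,\dots,Q_n)$ if $|P_i-P_j|\ge|Q_i-Q_j|$ for all $i,j$. For positive charges in a vacuum an expansion cannot raise the energy, because it cannot raise any pair term. For the same reason, contractions do not increase Newtonian capacity [6]. If the charges $z_i$ are screened by a medium, the potential solves
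$$-\Delta\phi+\beta(\phi)=\sum_i z_i\delta_{P_i},$$
where $\beta(\phi)$ is the density of the screening charge. Unless $\beta$ is linear, the energy no longer splits into pair terms.

Neutral Thomas–Fermi molecules correspond to $\beta(t)=t^{3/2}$. Teller [11] showed that they do not bind, and Benguria and Lieb [3] showed that their energy decreases under uniform dilation. Lieb [7, Section IV] conjectured that it decreases under every expansion. He later proved monotonicity of the electronic energy under expansions for a single Schrödinger electron [8]. We know of no published result for arbitrary expansions in three dimensions with nonlinear screening.

We prove the conjectured inequality for every concave $\beta$. The main examples are the following.

* Thomas–Fermi theory with kinetic energy $\int\rho^p/p$, $p\ge2$, where $\beta(t)=t^{1/(p-1)}$.
* Repulsive impurities in a uniform Thomas–Fermi electron gas with the physical exponent $5/3$, where $\beta(t)=1-(1-t)_+^{3/2}$.
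* The nonlinear Debye–Hückel theory of the one-component plasma, where $\beta(t)=1-e^{-t}$.
* The ion-sphere model [10], where $\beta(t)=1$ for $t>0$.

The function $t^{3/2}$ is convex, so we do not settle Lieb's original case. Nor do we treat the parts of his conjecture that concern ions or the electronic energy alone.

The difficulty is that an expansion need not be the result of a continuous expanding motion in $\mathbb R^3$, so repulsion of the forces is not enough. Alexander [2] observed that an expansion in $\mathbb R^d$ can always be carried out continuously in $\mathbb R^{2d}$. Bezdek and Connelly [4] combined this with a formula of Csikós [5] to prove the Kneser–Poulsen conjecture in the plane. Aishwarya and Li [1] obtained related inequalities for entropies of Gaussian mixtures. We follow the plan of [4]. That argument has room for two extra dimensions, however, and we need three.

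We construct a maximization problem in $\mathbb R^{d+4}$ that reproduces the $d$-dimensional energy when the charges lie in $\mathbb R^d$. This is a form of the dimensional reduction of Parisi and Sourlas [9]. For concave $\beta$ its Euler–Lagrange system preserves positivity. As a result, the derivative of the maximum is a sum of repulsive pair terms, as in Csikós's formula.

The theorem is stated in Section 2, and Section 3 collects facts about Green's functions. Section 4 treats the problem in $\mathbb R^{d+4}$, and Section 5 completes the proof.

## 2 Preliminaries

Let $\beta:[0,\infty)\to[0,\infty)$ be nondecreasing and concave. We allow $\beta(0)>0$. Set
$$B(t)=\int_0^t\beta(r)\,dr,\qquad j(r)=\sup_{t\ge0}\,[rt-B(t)].$$
Fix charges $z_1,\dots,z_n>0$. For distinct points $R_1,\dots,R_n\in\mathbb R^3$ and $f\in L^1\cap L^2$, let
$$V_R(x)=\sum_i\frac{z_i}{4\pi|x-R_i|},\qquad D(f)=\iint\frac{f(x)f(y)}{4\pi|x-y|}\,dx\,dy .$$
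The *screened energy* is
$$E(R)=\sum_{i<l}\frac{z_iz_l}{4\pi|R_i-R_l|}+\inf_\rho\Big\{\int j(\rho)-\int V_R\,\rho+\tfrac12D(\rho)\Big\},$$
where $\rho$ ranges over the nonnegative functions in $L^1\cap L^2$. The mass of $\rho$ is not constrained; this is the neutral problem.

In the first example above, $j(r)=r^p/p$. In the other three, $\rho$ is the depletion of a background of density one. There $j=\infty$ on $(1,\infty)$, and on $[0,1]$ it equals, respectively,
$$\tfrac35\big[(1-r)^{5/3}-1\big]+r,\qquad (1-r)\log(1-r)+r,\qquad 0 .$$

For distributed charges in $\mathbb R^d$ we use the dual form of the energy. Let $\mathcal U$ be the set of nonnegative Lipschitz functions with compact support. For a finite positive measure $\mu$, put
$$\mathcal E(u)=\int\Big[\tfrac12|\nabla u|^2+B(u)\Big],\qquad F(\mu)=\sup_{u\in\mathcal U}\Big\{\int u\,d\mu-\mathcal E(u)\Big\}\in[0,\infty].$$
We write $|\mu|$ for the mass of $\mu$ and $T_*\mu$ for its image under a map $T$. A density is identified with its measure.

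**Theorem 1.** *Suppose $\beta:[0,\infty)\to[0,\infty)$ is nondecreasing and concave.*

*(a) If $P,Q$ are configurations of $n$ distinct points in $\mathbb R^3$ and $P$ is an expansion of $Q$, then $E(P)\le E(Q)$.*

*(b) If $1\le d\le4$, $\mu$ is a finite positive measure on a compact set $A\subset\mathbb R^d$, and $T:A\to\mathbb R^d$ is $1$-Lipschitz, then $F(\mu)\le F(T_*\mu)$.*

We first reduce to smooth data. Call a function $\beta:\mathbb R\to\mathbb R$ *regular* if it is smooth and concave, $\beta(0)=0$, its derivatives of all positive orders are bounded, and $\varepsilon\le\beta'\le M$ for some $\varepsilon,M>0$.

**Lemma 2.** *Let $\beta$ be as in Theorem 1. For $\delta>0$ there is a regular $\beta_\delta$ whose primitive $B_\delta$ satisfies*
$$B((t-\delta)_+)\le B_\delta(t)\le B(t)+\delta(t+t^2),\qquad t\ge0. \tag{1}$$
*The corresponding energies satisfy $F_\delta(\mu)\to F(\mu)$ as $\delta\to0$, for every finite positive measure $\mu$.*

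**Proof.** Choose $L>0$ with $L\delta/2\ge\beta(\delta/2)$. Let $\tilde\beta(t)=\min\{Lt,\beta(t)\}$ for $t\ge0$, and $\tilde\beta(t)=Lt$ for $t<0$. This function is concave, nondecreasing and $L$-Lipschitz. It equals $\beta$ on $[\delta/2,\infty)$ because $\beta(t)/t$ is nonincreasing.

Let $\kappa$ be a smooth probability density supported in $[0,\min\{\delta/2,\delta/L\}]$, and set
$$\beta_\delta(t)=(\tilde\beta*\kappa)(t)-(\tilde\beta*\kappa)(0)+\delta t .$$
Then $\beta_\delta$ is regular. We have $0\le\beta_\delta(t)\le\beta(t)+\delta+\delta t$ for $t\ge0$, and $\beta_\delta(t)\ge\beta(t-\delta)$ for $t\ge\delta$. Integration gives (1).

Replacing a test function $u$ by $(u-\delta)_+$ and using the first inequality in (1), we get $F_\delta(\mu)\le F(\mu)+\delta|\mu|$. The second inequality, applied to each fixed $u$, gives $\liminf F_\delta(\mu)\ge F(\mu)$. $\Box$

We will also smear the charges with the Gaussian density $\gamma_a(x)=(a/\pi)^{d/2}e^{-a|x|^2}$. In the next two sections $a>0$, $1\le d\le4$ and a regular $\beta$ are fixed. Constants $c$ may depend on these and on the charges, but not on the positions of the charges.

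## 3 Green's function estimates

In this section we work in $\mathbb R^k$ for any $k\ge1$. Equations are understood in the sense of distributions. Let $X=L^1+L^\infty$, which contains every $L^p$.

Let $g_m$ be the Green's function of $-\Delta+m$. It is positive and has integral $1/m$. We write $g=g_\varepsilon$ and use two standard facts about Bessel kernels:
$$\int e^{\alpha|x|}g(x)\,dx<\infty\quad(0<\alpha<\sqrt\varepsilon),\qquad\quad g*g\in L^r\quad(1\le r<2,\ 5\le k\le8). \tag{2}$$
The second holds because $g*g$ is $O(|x|^{4-k})$ at the origin and decays exponentially.

**Lemma 3.** *Suppose $W$ is measurable and $\varepsilon\le W\le M$. For $f\in X$ the equation $(-\Delta+W)\xi=f$ has a unique solution $\xi=G_Wf$ in $X$. The operator $G_W$ has a symmetric kernel with*
$$g_M(x-y)\le G_W(x,y)\le g(x-y).$$
*In particular, its norm on each $L^p$ is at most $1/\varepsilon$.*

**Proof.** The equation is equivalent to $\xi=g_M*[f+(M-W)\xi]$. The right side is a contraction of $X$ with ratio at most $1-\varepsilon/M$. Each term of its Neumann series has a nonnegative symmetric kernel. The first term is $g_M$, and no term decreases when $W$ is replaced by $\varepsilon$. $\Box$

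**Lemma 4.** *For $f\in X$ the equation $-\Delta\phi+\beta(\phi)=f$ has a unique solution $\phi=\Phi(f)$ in $X$. It is nonnegative if $f$ is, and*
$$\|\Phi(f)-\Phi(f')\|_p\le\varepsilon^{-1}\|f-f'\|_p,\qquad1\le p\le\infty. \tag{3}$$
*If $W=\beta'(\Phi(f))$ and $h$ is bounded, then*
$$\|\Phi(f+h)-\Phi(f)-G_Wh\|_\infty\le c\,\|h\|_\infty^2. \tag{4}$$

**Proof.** The map $\phi\mapsto g_M*[f+M\phi-\beta(\phi)]$ is a contraction of $X$. This gives existence and uniqueness, and $\Phi(0)=0$.

Subtracting two equations gives $\Phi(f+h)-\Phi(f)=G_{W_h}h$, where $W_h\in[\varepsilon,M]$ is a difference quotient of $\beta$. Positivity and (3) follow from Lemma 3. For bounded $h$ we have $\|W_h-W\|_\infty\le c\|h\|_\infty$. Hence (4) follows from the identity $G_{W_h}-G_W=G_W(W-W_h)G_{W_h}$. $\Box$

**Lemma 5.** *Let $\sigma,\sigma'\in L^1\cap L^\infty(\mathbb R^d)$ be nonnegative. Then $F(\sigma)=\int\sigma\,\Phi(\sigma)-\mathcal E(\Phi(\sigma))$, and*
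$$\int(\sigma'-\sigma)\,\Phi(\sigma)\le F(\sigma')-F(\sigma)\le\int(\sigma'-\sigma)\,\Phi(\sigma'). \tag{5}$$

**Proof.** The functional $u\mapsto\int\sigma u-\mathcal E(u)$ is concave and continuous on $H^1$. The function $\Phi(\sigma)$ lies in $H^2$ and is a critical point, so it is a maximizer. Being nonnegative, it is an $H^1$ limit of functions in $\mathcal U$. For (5), use the maximizer of each problem as a competitor in the other. $\Box$

By (3) and (5), $F$ is differentiable in $L^2$ along such densities, with derivative $\Phi(\sigma)$.

## 4 A variational problem in $\mathbb R^{d+4}$

From now on $k=d+4$, so $5\le k\le8$. For $R\in(\mathbb R^k)^n$, whose points need not be distinct, define
$$\sigma_i(x)=z_i(a/\pi)^{d/2}e^{-a|x-R_i|^2},\qquad\sigma=\sum_i\sigma_i,\qquad x\in\mathbb R^k .$$
The normalization is the $d$-dimensional one. For $v\in H^1(\mathbb R^k)$ set
$$J_R(v)=\int_{\mathbb R^k}\Big[a^2\sigma\phi+2a\sigma v-|\nabla v|^2-\beta'(\phi)v^2\Big],\qquad\text{where }\phi=\Phi(\sigma+8v).$$
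Let $S(R)=\sup_vJ_R(v)$. This is invariant under isometries of $\mathbb R^k$. We show that $S$ is monotone along contracting motions (Proposition 10), and that it reproduces $F$ for configurations in $\mathbb R^d$ (Lemma 11).

**Lemma 6.** *The supremum is attained, and $S$ is Lipschitz.*

**Proof.** By (3),
$$J_R(v)\le c\,(1+\|v\|_2)-\min\{1,\varepsilon\}\,\|v\|_{H^1}^2,$$
while $J_R(0)\ge0$. Hence the supremum can be restricted to a ball of $H^1$ that does not depend on $R$.

Take a maximizing sequence $v_m$ in this ball. The corresponding $\phi_m$ are bounded in $H^2$. Along a subsequence, both sequences converge weakly in $H^1$, strongly in $L^2_{\rm loc}$, and almost everywhere. The limits satisfy $\phi=\Phi(\sigma+8v)$. The first two terms of $J_R$ converge. The last two are upper semicontinuous, by weak convergence and Fatou's lemma. So $v$ is a maximizer.

The map $R\mapsto\sigma$ is Lipschitz into $L^2\cap L^\infty$. By (3), $R\mapsto J_R(v)$ is Lipschitz, uniformly for $v$ in the ball. Therefore $S$ is Lipschitz. $\Box$

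We do not need the maximizer to be unique. Fix any maximizer $v$, let $\phi=\Phi(\sigma+8v)$, and put
$$H=-\Delta+\beta'(\phi),\qquad G=G_{\beta'(\phi)},\qquad w=G\big[a^2\sigma-\beta''(\phi)v^2\big]\in L^1 .$$

**Lemma 7.** *The functions $\phi,v,w$ satisfy*
$$-\Delta\phi+\beta(\phi)=\sigma+8v, \tag{6}$$
$$Hv=a\sigma+4w, \tag{7}$$
$$Hw=a^2\sigma-\beta''(\phi)v^2. \tag{8}$$
*They are bounded and smooth, with bounded derivatives. For some $\alpha>0$ and some $C<\infty$, which may depend on $R$ and $v$,*
$$0\le v(x),\,w(x)\le Ce^{-\alpha|x|}. \tag{9}$$

**Proof.** Equations (6) and (8) hold by definition. For $\zeta\in C_c^\infty$, (4) and the symmetry of $G$ give
$$0=\frac d{dt}J_R(v+t\zeta)\Big|_{t=0}=\int\big[8w\zeta+2a\sigma\zeta-2\nabla v\cdot\nabla\zeta-2\beta'(\phi)v\zeta\big].$$
This is (7). Since $\beta''\le0$, we have $w\ge0$, and hence $v=G(a\sigma+4w)\ge0$. Fix $0<\alpha<\sqrt\varepsilon$. By Lemma 3 and (2),
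$$0\le v\le Ce^{-\alpha|x|}+c_1\,g*g*v^2,\qquad c_1=4\|\beta''\|_\infty. \tag{10}$$

Since $k\le8$, the Sobolev inequality gives $v\in L^{8/3}$. Apply Young's inequality to (10) three times, with $g*g$ in $L^{12/7}$, $L^{15/8}$ and $L^{5/3}$. This gives in turn $v\in L^3$, $v\in L^5$ and $v\in L^\infty$. The last convolution is between $L^{5/3}$ and its dual $L^{5/2}$, so it tends to zero at infinity, and so does $v$.

Let $m=\int e^{\alpha|x|}g$. Outside some ball, $c_1v\le1/(2m^2)$. Therefore, with a larger $C$,
$$v\le Ce^{-\alpha|x|}+\frac1{2m^2}\,g*g*v .$$
We have $g*e^{-\alpha|\cdot|}\le m\,e^{-\alpha|\cdot|}$ and $\int g\le m$. Since $v$ is bounded, iteration gives $v\le2Ce^{-\alpha|x|}$. The bound on $w$ follows from its definition.

Finally, $\phi$ is bounded by (3). Interior elliptic estimates for (6)–(8), applied on unit balls, give the smoothness and the bounds on the derivatives. $\Box$

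**Remark.** The following formal calculation explains the system, but is not used in the proof. Consider $-\Delta\psi+\beta(\psi)=\sigma e^{-as}$, where $s$ is the squared radius in $N$ further dimensions, so that $\Delta=\Delta_x+4s\partial_s^2+2N\partial_s$. Expand $\psi=\phi-sv+\frac12s^2w+\cdots$. When $N=-4$, the equations for the first three coefficients close, and they are (6)–(8).

We next divide $v$ and $w$ among the charges. Let $b=-\beta''(\phi)v\ge0$, and define
$$\mathcal L(\xi,\omega)=(H\xi-4\omega,\;H\omega-b\xi).$$
Then (7) and (8) say that $\mathcal L(v,w)=(a\sigma,a^2\sigma)$.

**Lemma 8.** *(i) The only bounded solution of $\mathcal L(\xi,\omega)=0$ is zero.*

*(ii) There are functions $v_i,w_i\ge0$ with*
$$\mathcal L(v_i,w_i)=(a\sigma_i,a^2\sigma_i),\qquad\sum_iv_i=v,\qquad\sum_iw_i=w .$$

**Proof.** Let $K\xi=4G^2(b\xi)$. This operator preserves positivity. For bounded functions, the equation $\mathcal L(\xi,\omega)=(f_1,f_2)$ is equivalent to
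$$\omega=G(f_2+b\xi),\qquad\xi=Gf_1+4G^2f_2+K\xi .$$
In particular,
$$v=h+Kv,\qquad h=\sum_ih_i,\qquad h_i=aG\sigma_i+4a^2G^2\sigma_i>0. \tag{11}$$

(i) If $\xi=K\xi$, then $|\xi|\le K|\xi|$. By the symmetry of $G$ and (11),
$$\int bv|\xi|\le\int bv\,K|\xi|=\int b|\xi|\,Kv=\int bv|\xi|-\int bh|\xi| .$$
The integrals are finite by (9). Hence $b\xi=0$, and so $\xi=\omega=0$.

(ii) Iterating (11) gives $\sum_{m\ge0}K^mh\le v$. We may therefore define
$$v_i=\sum_{m\ge0}K^mh_i,\qquad w_i=G(a^2\sigma_i+bv_i).$$
These are bounded nonnegative solutions. By (i), their sums are $v$ and $w$. $\Box$

**Lemma 9.**
$$\nabla\phi=-2\sum_i(x-R_i)\,v_i,\qquad\nabla v=-2\sum_i(x-R_i)\,w_i. \tag{12}$$

**Proof.** Let $\partial$ be a coordinate derivative, and let $X_i$ be the same coordinate of $x-R_i$. Differentiating (6) and (7) gives
$$\mathcal L(\partial\phi,\partial v)=(\partial\sigma+4\partial v,\;a\,\partial\sigma+4\partial w).$$
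On the other hand, $H(X_if)=X_iHf-2\partial f$, so
$$\mathcal L(X_iv_i,X_iw_i)=(aX_i\sigma_i-2\partial v_i,\;a^2X_i\sigma_i-2\partial w_i).$$
Multiply this by $-2$, sum over $i$, and use $\partial\sigma_i=-2aX_i\sigma_i$. We find that the pairs
$$(\partial\phi,\partial v)\qquad\text{and}\qquad-2\sum_iX_i\,(v_i,w_i)$$
have the same image under $\mathcal L$. Both pairs are bounded, by Lemma 7 and the inequalities $0\le v_i\le v$, $0\le w_i\le w$. By Lemma 8(i), they are equal. $\Box$

**Proposition 10.** *Let $R(t)$, $0\le t\le1$, be a $C^1$ path in $(\mathbb R^k)^n$. For almost every $t$, and any maximizer for $R(t)$,*
$$\frac d{dt}S(R(t))=\int\dot\sigma\,(a^2\phi+2av+w)=-\sum_{i<l}\lambda_{il}\,\frac d{dt}|R_i-R_l|^2, \tag{13}$$
*where*
$$\lambda_{il}=\int\sigma_l\,(a^2v_i+aw_i)\ge0 .$$
*In particular, if no distance $|R_i-R_l|$ increases along the path, then $S(R(t))$ is nondecreasing.*

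**Proof.** By Lemma 6, $S(R(t))$ is Lipschitz. Let $t\in(0,1)$ be a point of differentiability, and let $v$ be a maximizer for $R(t)$. The function $t'\mapsto J_{R(t')}(v)$ lies below $S(R(t'))$ and agrees with it at $t$. By (4) it is differentiable at $t$, with derivative
$$\int\dot\sigma\,(a^2\phi+2av)+\int\big[a^2\sigma-\beta''(\phi)v^2\big]\,G\dot\sigma .$$
The two functions must have the same derivative at $t$. The last integral is $\int\dot\sigma w$, so this proves the first equality in (13).

Since $\dot\sigma=-\sum_l\dot R_l\cdot\nabla\sigma_l$, the derivative equals $\sum_l\dot R_l\cdot A_l$, where
$$A_l=\int\sigma_l\,\nabla(a^2\phi+av)+\int\sigma_l\,\nabla(av+w).$$
Write $x-R_i=(x-R_l)-(R_i-R_l)$ in (12). This gives
$$\nabla(a^2\phi+av)=2\sum_i(R_i-R_l)(a^2v_i+aw_i)-2a\,(x-R_l)(av+w).$$
Integration by parts gives
$$\int\sigma_l\,\nabla(av+w)=2a\int\sigma_l\,(x-R_l)(av+w).$$
The terms containing $x-R_l$ cancel, and we are left with
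$$A_l=2\sum_i\lambda_{il}(R_i-R_l).$$

It remains to check that $\lambda_{il}=\lambda_{li}$. By Lemma 8(ii),
$$\lambda_{il}=\int\big[w_i\,(Hv_l-4w_l)+v_i\,(Hw_l-bv_l)\big].$$
The functions $v_i,w_i$ and their Laplacians are in $L^2$, so we may integrate by parts, and the expression is symmetric. Hence
$$\sum_l\dot R_l\cdot A_l=-2\sum_{i<l}\lambda_{il}\,(\dot R_i-\dot R_l)\cdot(R_i-R_l),$$
which is the second equality. $\Box$

Identify $\mathbb R^d$ with $\mathbb R^d\times\{0\}\subset\mathbb R^d\times\mathbb R^4$. For $R\in(\mathbb R^d)^n$, let
$$\sigma^R=\sum_iz_i\,\gamma_a(\cdot-R_i).$$
This is the restriction of $\sigma$ to $\mathbb R^d$.

**Lemma 11.** *The difference $S(R)-\pi^2F(\sigma^R)$ is constant on $(\mathbb R^d)^n$.*

**Proof.** Let $R\in(\mathbb R^d)^n$, take any maximizer, and write $x=(x',y)$ with $y\in\mathbb R^4$. The $y$-components of (12) are
$$\nabla_y\phi=-2y\,v,\qquad\nabla_yv=-2y\,w. \tag{14}$$
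The first identity gives $\Delta_y\phi=-8v$ at $y=0$. Substituting in (6), we get
$$-\Delta_{x'}\phi(x',0)+\beta(\phi(x',0))=\sigma^R(x').$$
Since $\phi$ is bounded, Lemma 4 in $\mathbb R^d$ shows that $\phi(\cdot,0)=\Phi(\sigma^R)$.

By (14), the functions $\phi,v,w$ depend on $y$ only through $s=|y|^2$. For $s>0$ they satisfy $\partial_s\phi=-v$ and $\partial_sv=-w$. Therefore
$$e^{-as}(a^2\phi+2av+w)=\partial_s^2(e^{-as}\phi).$$
For radial functions on $\mathbb R^4$ we have $dy=\pi^2s\,ds$. Integrating by parts twice,
$$\int_{\mathbb R^4}e^{-a|y|^2}(a^2\phi+2av+w)\,dy=\pi^2\int_0^\infty s\,\partial_s^2(e^{-as}\phi)\,ds=\pi^2\,\Phi(\sigma^R)(x').$$

Now let $R(t)$ be a line segment in $(\mathbb R^d)^n$. Then $\dot\sigma(x',y)=\dot\sigma^R(x')\,e^{-a|y|^2}$. By (13) and Lemma 5, for almost every $t$,
$$\frac d{dt}S(R(t))=\pi^2\int_{\mathbb R^d}\dot\sigma^R\,\Phi(\sigma^R)=\pi^2\frac d{dt}F(\sigma^{R(t)}).$$
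Both functions of $t$ are Lipschitz, so their difference is constant. $\Box$

## 5 Proof of Theorem 1

Suppose first that $\beta$ is regular. Let $P$ be an expansion of $Q$ in $\mathbb R^d$, where points may coincide. Since $d\le4$, the space $\mathbb R^{d+4}$ contains $\mathbb R^d\times\mathbb R^d$. As in [2, 4], consider the path
$$R_i(t)=\Big(P_i\cos\frac{\pi t}2,\;Q_i\sin\frac{\pi t}2\Big),\qquad0\le t\le1 .$$
Its squared distances
$$|P_i-P_l|^2\cos^2\frac{\pi t}2+|Q_i-Q_l|^2\sin^2\frac{\pi t}2$$
are nonincreasing. It starts at $P$ and ends at an isometric copy of $Q$. Proposition 10 gives $S(P)\le S(Q)$, and then Lemma 11 gives
$$F(\sigma^P)\le F(\sigma^Q). \tag{15}$$

**Part (b).** Approximate $\mu$ weakly by finitely supported positive measures $\mu_m$ on $A$. Then $\mu_m*\gamma_a\to\mu*\gamma_a$ and $(T_*\mu_m)*\gamma_a\to(T_*\mu)*\gamma_a$ in $L^2$. By (15) and Lemma 5,
$$F(\mu*\gamma_a)\le F((T_*\mu)*\gamma_a) \tag{16}$$
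for regular $\beta$. By Lemma 2, both (15) and (16) hold for every $\beta$ in the theorem. From now on $\beta$ is any such function.

Let $\nu$ be a finite positive measure. Averaging the inequality $\int u(x+y)\,d\nu(x)-\mathcal E(u)\le F(\nu)$ over $y$ gives $F(\nu*\gamma_a)\le F(\nu)$. Testing with each fixed $u\in\mathcal U$ gives $\liminf_{a\to\infty}F(\nu*\gamma_a)\ge F(\nu)$. We may therefore let $a\to\infty$ in (16), which proves (b).

**Part (a).** Let $d=3$. We claim that for $\sigma=\sigma^R$,
$$F(\sigma)=\inf_\rho\Big\{\int j(\rho)+\tfrac12D(\sigma-\rho)\Big\}. \tag{17}$$
We use the standard formula
$$\tfrac12D(f)=\sup_\zeta\Big\{\int f\zeta-\tfrac12\int|\nabla\zeta|^2\Big\},\qquad f\in L^1\cap L^2, \tag{18}$$
where $\zeta$ ranges over the Lipschitz functions with compact support. The inequality $\le$ in (17) follows from (18) and $\rho u\le j(\rho)+B(u)$.

For the reverse inequality, take $\beta_\delta$ from Lemma 2. Let $\phi_\delta\ge0$ solve $-\Delta\phi_\delta+\beta_\delta(\phi_\delta)=\sigma$, and set $\rho_\delta=\beta_\delta(\phi_\delta)$. The function $\phi_\delta$ is smooth and integrable, and it tends to zero at infinity. Integrating its equation gives $\int\rho_\delta=\int\sigma$. Evaluating the equation at a maximum of $\phi_\delta$ gives $0\le\rho_\delta\le\|\sigma\|_\infty$. Along a sequence $\delta\to0$, therefore, $\rho_\delta$ converges weakly in $L^2$ to some $\rho\ge0$ in $L^1\cap L^2$.

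Let $u\ge0$ be bounded and measurable with compact support, and let $\zeta$ be as in (18). The function $t\mapsto\rho_\delta t-B_\delta(t)$ is largest at $t=\phi_\delta$. Hence, by Lemma 5,
$$\begin{aligned}F_\delta(\sigma)&=\int\big[\rho_\delta\phi_\delta-B_\delta(\phi_\delta)\big]+\tfrac12\int|\nabla\phi_\delta|^2\\&\ge\int\big[\rho_\delta u-B_\delta(u)\big]+\int(\sigma-\rho_\delta)\zeta-\tfrac12\int|\nabla\zeta|^2 .\end{aligned}$$
Let $\delta\to0$, using Lemma 2, and then take the supremum over $u$ and $\zeta$. This gives $F(\sigma)\ge\int j(\rho)+\frac12D(\sigma-\rho)$, which proves (17).

Expanding the square in (17), we get $F(\sigma^R)=\frac12D(\sigma^R)+e_a(R)$, where
$$e_a(R)=\inf_\rho\Big\{\int j(\rho)-\int(V_R*\gamma_a)\,\rho+\tfrac12D(\rho)\Big\}.$$
As $a\to\infty$,
$$(V_R*\gamma_a)(x)=\sum_i\frac{z_i\operatorname{erf}(\sqrt a\,|x-R_i|)}{4\pi|x-R_i|}$$
increases to $V_R(x)$. Interchanging the infima over $a$ and $\rho$ shows that $e_a(R)$ decreases to the infimum in the definition of $E(R)$.

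That infimum is finite. Indeed, $f=V_R-V_R*\gamma_1$ is nonnegative and lies in $L^1\cap L^2$, and $B(t)\le\beta(1)(t+t^2)$. So $\int B(f)<\infty$, and $\int f\rho\le\int j(\rho)+\int B(f)$. The remaining terms are bounded below because $D$ is positive definite.

Finally, the diagonal terms of $\frac12D(\sigma^R)$ do not depend on $R$, and the other terms converge to $\sum_{i<l}z_iz_l/(4\pi|R_i-R_l|)$. Subtract the diagonal terms from both sides of (15) and let $a\to\infty$. This gives $E(P)\le E(Q)$. $\Box$

Part (b) yields a nonlinear form of the contraction principle for capacity. For compact $A\subset\mathbb R^d$, let
$$\operatorname{Cap}_B(A)=\inf\{\mathcal E(u):u\in\mathcal U,\ u\ge1\text{ on }A\}.$$
This includes the capacities defined by $\int(\frac12|\nabla u|^2+u^q)$ for $1\le q\le2$.

**Corollary 12.** *If $\beta$ is as in Theorem 1, $d\le4$, and $T:A\to\mathbb R^d$ is $1$-Lipschitz, then $\operatorname{Cap}_B(T(A))\le\operatorname{Cap}_B(A)$.*

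**Proof.** The minimization problem on $T(A)$ is convex, and its constraint can be satisfied strictly. By the Lagrange multiplier theorem, there is a finite positive measure $\nu$ on $T(A)$ with
$$\operatorname{Cap}_B(T(A))=\inf_{u\in\mathcal U}\Big\{\mathcal E(u)+\int(1-u)\,d\nu\Big\}=|\nu|-F(\nu).$$
Using a Borel right inverse of $T$, choose $\mu$ on $A$ with $T_*\mu=\nu$. By Theorem 1(b), $|\nu|-F(\nu)\le|\mu|-F(\mu)$. The last quantity is at most $\mathcal E(u)$ for every $u\in\mathcal U$ with $u\ge1$ on $A$. $\Box$

**Remark.** In Section 4, concavity is used only for the sign of $-\beta''$ in Lemmas 7 and 8. For convex $\beta$ this sign is reversed, and our argument gives no sign for $\lambda_{il}$. This is why it does not reach $\beta(t)=t^{3/2}$.
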